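\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Bounds for Hilbert coefficients from both ends of a resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Hilbert coefficients of a graded module in terms of its extremal shifts and the two ends of its resolution. The bounds are optimal for these data, and they strictly improve both bounds of Herzog and Zheng whenever the resolution is not pure. For self-dual modules we obtain sharp upper and lower bounds, and we disprove and correct a conjecture of El Khoury, Kummini and Srinivasan.
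\end{abstract}
\maketitle

\section*{Introduction}
Throughout, $S=K[x_1,\ldots,x_n]$ is a standard graded polynomial ring over a field, and $N\neq 0$ is a finitely generated graded $S$-module of codimension $s\geq 1$, generated in non-negative degrees. Its Hilbert series and its {\em Hilbert coefficients} are
\[
H_N(t)=\sum_j\dim_KN_j\,t^j=\frac{Q_N(t)}{(1-t)^{n-s}}\qquad\text{and}\qquad e_i(N)=\frac{Q_N^{(i)}(1)}{i!}.
\]
We write $\beta_{lj}$ for the graded Betti numbers of $N$ and $\beta_0$ for its number of generators. The smallest and the largest $j$ with $\beta_{lj}\neq0$ are denoted by $m_l$ and $M_l$, and we put $m=(m_0,\ldots,m_s)$ and $M=(M_0,\ldots,M_s)$. For $d=(d_0,\ldots,d_s)$ let
\[
h_i(d)=\sum_{0\leq j_1\leq\cdots\leq j_i\leq s}\ \prod_{k=1}^i\bigl(d_{j_k}-(j_k+k-1)\bigr),\qquad h_0(d)=1.
\]

Herzog and Zheng \cite{HZ} computed the $e_i(N)$ for Cohen--Macaulay modules with pure resolution. They deduced from the Boij--S\"oderberg conjecture \cite{BS1}, now a theorem of Eisenbud and Schreyer \cite{ES}, that
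\begin{equation}\label{HZ}
\beta_0\frac{m_1\cdots m_s}{(s+i)!}h_i(m)\leq e_i(N)\leq \beta_0\frac{M_1\cdots M_s}{(s+i)!}h_i(M)
\end{equation}
if $N$ is Cohen--Macaulay and generated in degree $0$. The case $i=0$ is the multiplicity conjecture \cite{HS}. Boij and S\"oderberg \cite{BS2} proved corresponding inequalities for the Hilbert series of any module generated in degree $0$. Nakamura, Shimada and Yoshida \cite{NSY} recently gave another formula in the pure case, and bounds of the type (\ref{HZ}) for $i=1,2$. Better bounds have been studied for algebras of small codimension \cite{MNR,MNZ} and in the Gorenstein case \cite{Sr,ElS,EKS1,EKS2}.

We improve (\ref{HZ}) in every codimension and without any symmetry assumption. Choose an arbitrary integer $\rho$, let $c_l$ be the median of the three numbers $m_{l-1}$, $\rho+l$, $M_l$, and set $c=(c_1,\ldots,c_s)$. Our main result, Theorem~\ref{upper}, gives
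\begin{equation}\label{new}
\begin{split}
(s+i)!\,e_i(N)\leq{}& \sum_{j<c_1}\beta_{0j}\,h_i(j,c)\prod_{l=1}^s(c_l-j)\\
&+\sum_{k>c_s}\beta_{sk}\,h_i(c,k)\prod_{l=1}^s(k-c_l).
\end{split}
\end{equation}
This holds for all $i$ if $\depth N\geq\dim N-1$. For $i=0,1$, and in a version for Hilbert series, it holds for all modules. The generators may have different degrees. If they have degree $0$ and $\rho$ is large, then (\ref{new}) is the upper bound in (\ref{HZ}).

The first section collects what we need about pure diagrams. In the second section we prove (\ref{new}) and determine when it is an equality, which extends the formula of \cite{HZ} to a class of non-pure resolutions. We also show that a single $\rho$ is optimal for all $i$. The third section contains the lower bound. There we see that both inequalities in (\ref{HZ}) are strictly improved for all $i\leq\reg N$, unless the resolution is pure. (For $i>\reg N$ all terms in (\ref{HZ}) vanish.) In the last section we find the sharp bounds for self-dual modules. The lower one answers a question raised in \cite{EKS1}. The upper one replaces the bound conjectured in \cite{EKS2}, which we prove under two additional hypotheses and disprove when either is dropped. Optimality always refers to modules with arbitrarily many generators; we do not claim it for cyclic modules.

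\section{The Hilbert series of a pure diagram}

A {\em degree sequence of length $s$} is a sequence $d=(d_0<\cdots<d_s)$ of integers. We identify it with the set of its entries, and we compare sequences entry by entry. The {\em pure diagram} $\pi(d)$ has the entry $1/\prod_{k\neq l}|d_k-d_l|$ in position $(l,d_l)$ for $l=0,\ldots,s$, and zeros elsewhere. Its first and last entries are $1/p(d)$ and $1/q(d)$, where
\[
p(d)=\prod_{l>0}(d_l-d_0)\qquad\text{and}\qquad q(d)=\prod_{l<s}(d_s-d_l).
\]
We rely on the following result of \cite[Theorems 0.1 and 0.2]{ES} and, for modules which are not Cohen--Macaulay, of \cite{BS2}.

\begin{Theorem}[Eisenbud--Schreyer, Boij--S\"oderberg]\label{BS}
{\rm (a)} If $d$ is a degree sequence of length $s\leq n$, then a positive multiple of $\pi(d)$ is the Betti diagram of a Cohen--Macaulay $S$-module of codimension $s$.

{\rm (b)} The Betti diagram of a module of codimension $s$ is a finite sum $\sum_d\lambda_d\pi(d)$ with positive rational $\lambda_d$, in which each $d$ has length at least $s$.
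\end{Theorem}

No cancellation occurs in this sum. Hence each $d$ in it has length at most the projective dimension, and satisfies $m_l\leq d_l\leq M_l$ for $l\leq s$. It also follows that $m$ and $M$ are degree sequences.

For a degree sequence $d$ of length $s$ we set
\[
\Delta(d)=\frac1{(1-t)^s}\sum_{x\in d}\frac{t^x}{\prod_{y\in d\setminus x}(y-x)}.
\]
Thus the Hilbert series of $\pi(d)$ is $H(d)=\Delta(d)/(1-t)^{n-s}$. We write $F\preceq G$ if all coefficients of $G-F$ are non-negative, and we put $e_i(F)=F^{(i)}(1)/i!$. For polynomials, $F\preceq G$ implies $e_i(F)\leq e_i(G)$ for all $i$.

The next proposition is essentially known. Formula (\ref{three}) is the identity for divided differences behind knot insertion for B-splines \cite{Bo}. Part (c) is due to Boij and S\"oderberg \cite{BS2}, and (d) is the formula of \cite{HZ} when $d_0=0$.

\begin{Proposition}\label{basic}
Let $d$ and $d'$ be degree sequences of length $s$.
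\begin{enumerate}
\item[(a)] If $E$ is a set of $s+2$ integers and $x,y,z\in E$ with $x<z$, then
\begin{align}
\Delta(E\setminus y)&=\frac{z-y}{z-x}\Delta(E\setminus x)+\frac{y-x}{z-x}\Delta(E\setminus z),\label{three}\\
(z-x)(1-t)\Delta(E)&=\Delta(E\setminus z)-\Delta(E\setminus x).\label{rec}
\end{align}
\item[(b)] $\Delta(d)$ is a Laurent polynomial with non-negative coefficients whose sum is $1/s!$. Its lowest term is $t^{d_0}/p(d)$ and its highest term is $t^{d_s-s}/q(d)$.
\item[(c)] If $d\leq d'$ and $d_0=d'_0$, then $p(d)\Delta(d)\preceq p(d')\Delta(d')$. If $d\geq d'$ and $d_s=d_s'$, then $q(d)\Delta(d)\preceq q(d')\Delta(d')$.
\item[(d)] $e_i(\Delta(d))=h_i(d)/(s+i)!$ for all $i\geq0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For a finite set $E\subset\ZZ$ and a polynomial $f(X)$ let
\[
L_E(f)=\sum_{x\in E}\frac{f(x)t^x}{\prod_{y\in E\setminus x}(y-x)}.
\]
This is linear in $f$, and for $d\subset E$ of length $s$ we have
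\begin{equation}\label{L}
(1-t)^s\Delta(d)=L_E\Bigl(\prod_{y\in E\setminus d}(y-X)\Bigr).
\end{equation}

(a) Apply $L_E$ to $(z-x)(y-X)=(z-y)(x-X)+(y-x)(z-X)$ and to $z-x=(z-X)-(x-X)$.

(b) If $d$ consists of consecutive integers, then $\Delta(d)=t^{d_0}/s!$. Otherwise pick an integer $y\notin d$ between $x=d_0$ and $z=d_s$, and let $E=d\cup y$. By (\ref{three}), $\Delta(d)$ is a convex combination of $\Delta(E\setminus d_0)$ and $\Delta(E\setminus d_s)$, so the first assertion follows by induction on $d_s-d_0$. The extreme terms can be read off from the definition.

(c) We may change one entry at a time, starting from the right in the first case and from the left in the second. So assume that $d$ and $d'$ differ only in position $l$, and let $E=d\cup d'$. In the first case use (\ref{three}) with $(x,y,z)=(d_0,d_l,d_l')$ and omit the first summand. In the second case use it with $(x,y,z)=(d_l',d_l,d_s)$ and omit the second summand.

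(d) Differentiating $(1-t)^s\Delta(d)$ exactly $s+i$ times at $t=1$, we see that $(s+i)!\,e_i(\Delta(d))$ equals
\[
g_i(d)=\sum_{x\in d}\frac{x(x-1)\cdots(x-s-i+1)}{\prod_{y\in d\setminus x}(x-y)}.
\]
For $s,i\geq1$ write the last factor of the numerator as $(x-d_s)+(d_s-s-i+1)$. This gives $g_i(d)=g_i(d_0,\ldots,d_{s-1})+(d_s-s-i+1)g_{i-1}(d)$. The $h_i$ satisfy the same recursion, as one sees by separating the terms with $j_i=s$. Finally $g_i=h_i$ is clear for $s=0$, and holds for $i=0$ by (b).
\end{proof}

\section{Upper bounds}

Fix $\rho\in\ZZ$. Writing $\med$ for the median, we set
\[
c_l=\med(m_{l-1},\rho+l,M_l)\quad\text{for }l=1,\ldots,s,\qquad C(j)=\prod_{l=1}^s|c_l-j|.
\]
All three arguments of the median increase strictly with $l$, so $c_1<\cdots<c_s$. Let $A_j=C(j)\Delta(j,c)$ for $j<c_1$ and $B_k=C(k)\Delta(c,k)$ for $k>c_s$. For all other $j$ and $k$ let $A_j=0$ and $B_k=0$. Finally put
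\[
U_\rho=\sum_j\beta_{0j}A_j+\sum_k\beta_{sk}B_k.
\]
By Proposition~\ref{basic}(d), the right hand side of (\ref{new}) is $(s+i)!\,e_i(U_\rho)$.

\begin{Theorem}\label{upper}
Let $N$ be a module of codimension $s$, and let $\rho\in\ZZ$.
\begin{enumerate}
\item[(a)] $H_N\preceq U_\rho/(1-t)^{n-s}$. If $N$ is Cohen--Macaulay, then $Q_N\preceq U_\rho$.
\item[(b)] Inequality {\rm(\ref{new})} holds for $i=0,1$. It holds for all $i$ if $\depth N\geq\dim N-1$.
\item[(c)] Equality holds in {\rm(\ref{new})} for $i=0$ if and only if $N$ is Cohen--Macaulay, $\beta_{0j}=0$ for $j>c_1$, $\beta_{sj}=0$ for $j<c_s$, and $\beta_{lj}=0$ for $0<l<s$ and $j\notin\{c_l,c_{l+1}\}$. In this case $Q_N=U_\rho$, and equality holds for all $i$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write the Betti diagram of $N$ as $\sum_d\lambda_d\pi(d)$ according to Theorem~\ref{BS}. Let $\ell(d)$ be the length of $d$, and set
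\[
U(d)=\pi(d)_{0,d_0}A_{d_0}+\pi(d)_{s,d_s}B_{d_s}.
\]
Then
\begin{equation}\label{sums}
U_\rho=\sum_d\lambda_dU(d)\qquad\text{and}\qquad Q_N=\sum_d\lambda_d(1-t)^{\ell(d)-s}\Delta(d).
\end{equation}

(a) We first show that
\begin{equation}\label{key}
\Delta(d)\preceq U(d)\quad\text{for every $d$ of length $s$ with $m\leq d\leq M$.}
\end{equation}
The numbers $d_l-l$ are non-decreasing, so there is $\kappa\in\{-1,\ldots,s\}$ such that $d_l\leq\rho+l$ exactly for $l\leq\kappa$. For $1\leq l\leq\kappa$ we have $d_l\leq\min(\rho+l,M_l)\leq c_l$, and for $\kappa<l<s$ we have $d_l\geq\max(\rho+l+1,m_l)\geq c_{l+1}$. Moreover $d_0<\min(\rho+1,M_1)\leq c_1$ if $\kappa\geq0$, and $d_s>\max(\rho+s,m_{s-1})\geq c_s$ if $\kappa<s$. These are the hypotheses of Lemma~\ref{insert} below, which yields (\ref{key}). This proves (a) in the Cohen--Macaulay case.

Now let $d$ occur in (\ref{sums}) with length $\ell>s$, and put $\bar d=(d_0,\ldots,d_s)$. By (\ref{rec}),
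\[
(d_\ell-d_0)H(d)=H(d_0,\ldots,d_{\ell-1})-H(d_1,\ldots,d_\ell)\preceq H(d_0,\ldots,d_{\ell-1}).
\]
Iterating, we get $H(d)\preceq\gamma H(\bar d)$ with $\gamma=1/\prod_{l>s}(d_l-d_0)$. On the other hand $\pi(d)_{0,d_0}=\gamma\pi(\bar d)_{0,d_0}$ and $\pi(d)_{s,d_s}\geq\gamma\pi(\bar d)_{s,d_s}$. Hence $\gamma\Delta(\bar d)\preceq\gamma U(\bar d)\preceq U(d)$. So $H(d)\preceq U(d)/(1-t)^{n-s}$ for all $d$ in (\ref{sums}), and (a) follows.

(b) For $\ell(d)=s$ we use (\ref{key}). If $k=\ell(d)-s>0$, then $e_i((1-t)^k\Delta(d))$ is $0$ for $i<k$ and is $(-1)^ke_{i-k}(\Delta(d))$ otherwise. Our hypotheses give $i\leq1$ or $k=1$. So this number is at most $0$, while $e_i(U(d))\geq0$.

(c) Suppose that $e_0(N)=e_0(U_\rho)$. A sequence of length greater than $s$ would contribute $0$ to $e_0(N)$ and a positive number to $e_0(U_\rho)$. Thus all $d$ in (\ref{sums}) have length $s$, and $N$ is Cohen--Macaulay. By (\ref{key}) we must have $\Delta(d)=U(d)$ for each of them. Multiply by $(1-t)^s$ and compare exponents. We find that $d_1,\ldots,d_{s-1}$ belong to $c$, whence $d_l\in\{c_l,c_{l+1}\}$ for $0<l<s$. If $d_0>c_1$, then $A_{d_0}=0$, and the $s$ numbers $d_0,\ldots,d_{s-1}$ would lie in $\{c_2,\ldots,c_s\}$. Hence $d_0\leq c_1$, and likewise $d_s\geq c_s$.

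Conversely, under the conditions in (c), the coefficients of $t^j$ in $(1-t)^sQ_N=\sum(-1)^l\beta_{lj}t^j$ and in $(1-t)^sU_\rho$ agree for all $j\notin c$. The difference therefore has at most $s$ terms and vanishes to order $s$ at $t=1$. By the Vandermonde determinant it is zero.
\end{proof}

We still owe the following lemma. The induction in its proof is modelled on de Boor's algorithm for splines \cite{dB}.

\begin{Lemma}\label{insert}
Put $c_0=c_1-\frac12$ and $c_{s+1}=c_s+\frac12$. Let $d$ be a degree sequence of length $s$ such that for some $\kappa\in\{-1,\ldots,s\}$
\begin{equation}\tag{$*_\kappa$}
d_l\leq c_l\ \text{ for }0\leq l\leq\kappa,\qquad d_l\geq c_{l+1}\ \text{ for }\kappa<l\leq s.
\end{equation}
Then $\Delta(d)\preceq U(d)=A_{d_0}/p(d)+B_{d_s}/q(d)$.
\end{Lemma}

\begin{proof}
We use induction on the number of indices $l$ with $d_l\notin\{c_l,c_{l+1}\}$. If $\kappa=s$, then $d\leq(d_0,c)$, and Proposition~\ref{basic}(c) gives $p(d)\Delta(d)\preceq A_{d_0}$. If $\kappa=-1$, then $d\geq(c,d_s)$, and we get $q(d)\Delta(d)\preceq B_{d_s}$.

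Let $0\leq\kappa<s$. Choose $i\leq\kappa$ maximal with $d_i<c_i$, and $j>\kappa$ minimal with $d_j>c_{j+1}$. These indices exist because $c_0$ and $c_{s+1}$ are not integers. Then
\[
E=d\cup c_{\kappa+1}=(d_0,\ldots,d_i,c_{i+1},\ldots,c_j,d_j,\ldots,d_s).
\]
The sequences $d'=E\setminus d_i$ and $d''=E\setminus d_j$ satisfy $(*_{i-1})$ and $(*_j)$ respectively, and for both the number we induct on has dropped by one. Since $d_i<c_{\kappa+1}<d_j$, formula (\ref{three}) gives
\[
\Delta(d)=\alpha\Delta(d')+(1-\alpha)\Delta(d'')\quad\text{with }0<\alpha<1.
\]
It now suffices to show that $U(d)=\alpha U(d')+(1-\alpha)U(d'')$. This follows once we know that for $f=d,d',d''$
\[
U(f)=\bigl([t^{d_0}]\Delta(f)\bigr)A_{d_0}+\bigl([t^{d_s-s}]\Delta(f)\bigr)B_{d_s},
\]
where $[t^k]$ denotes the coefficient of $t^k$. If $f_0=d_0$, the first summands of the two sides agree by Proposition~\ref{basic}(b). Otherwise $f_0=c_1>d_0$, and both vanish. The second summands agree for the same reason, since $f_s=d_s$ or $f_s=c_s<d_s$.
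\end{proof}

For instance, suppose that $N$ is generated in degree $0$, that $m_s=M_s=w$, and that $\beta_s=\beta_{sw}$. With $\delta=\sum_{l=1}^s(c_l-l)$ the first two bounds are
\begin{align*}
s!\,e_0(N)&\leq\beta_0\prod_{l=1}^sc_l+\beta_s\prod_{l=1}^s(w-c_l),\\
(s+1)!\,e_1(N)&\leq\beta_0\,\delta\prod_{l=1}^sc_l+\beta_s(w+\delta)\prod_{l=1}^s(w-c_l).
\end{align*}

\begin{Remark}\label{rem}
(a) The depth condition in Theorem~\ref{upper}(b) cannot be weakened. For $n=3$ and $N=S/(x_1)\oplus K$ we have $e_2(N)=1$ and $U_0=2$.

(b) The proof of Theorem~\ref{upper}(a) works for any degree sequences $m$ and $M$ which enclose the shifts of $N$. If they are far enough apart, then $c=(\rho+1,\ldots,\rho+s)$. For $N$ of finite length the assertion then says that $\dim_KN_j$ is bounded by the Hilbert function of the free cover of $N$ for $j\leq\rho$, and by that of the injective hull for $j>\rho$. This is the bound from the theory of compressed algebras \cite{Ia,FL}. For level modules, S\"oderberg \cite{So} related that theory to pure diagrams.
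\end{Remark}

To discuss optimality we need two observations. First, if $j<c_1$, $k>c_s$ and $y\in c$, then (\ref{three}) reads
\begin{equation}\label{exact}
(k-j)\Delta(j,c\setminus y,k)=(y-j)\Delta(j,c)+(k-y)\Delta(c,k).
\end{equation}
In other words, $\Delta(d)=U(d)$ for $d=(j,c\setminus y,k)$. Secondly, for $\sigma\in\ZZ$ let $a^\sigma$ be the sequence with entries $a^\sigma_l=\med(m_l,\sigma+l,M_l)$, $l=1,\ldots,s-1$. By the definition of $c$,
\begin{equation}\label{sub}
a_l^\rho=\begin{cases}c_l&\text{if }m_l\leq\rho+l,\\ c_{l+1}&\text{otherwise,}\end{cases}
\qquad
a_l^{\rho+1}=\begin{cases}c_l&\text{if }M_l\leq\rho+l,\\ c_{l+1}&\text{otherwise.}\end{cases}
\end{equation}
So each of $a^\rho$ and $a^{\rho+1}$ arises from $c$ by deleting one entry.

\begin{Theorem}\label{optimal}
Given $N$, there exist integers $\rho$ and $\nu>0$ and a Cohen--Macaulay module $L$ of codimension $s$, with shifts between $m$ and $M$, such that
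\[
\beta_{0j}(L)\leq\nu\beta_{0j}\ \text{ and }\ \beta_{sj}(L)\leq\nu\beta_{sj}\ \text{ for all }j,\qquad\text{and}\qquad Q_L=\nu U_\rho.
\]
For this $\rho$ one has $U_\rho\preceq U_\sigma$ for all $\sigma\in\ZZ$.
\end{Theorem}

\begin{proof}
Let $W_\sigma(j)=\prod_{l=1}^{s-1}|a_l^\sigma-j|$ and
\[
\psi(\sigma)=\sum_{j\leq\sigma}\beta_{0j}W_\sigma(j)-\sum_{k\geq\sigma+s}\beta_{sk}W_\sigma(k).
\]
Since $\psi(\sigma)\leq0$ for $\sigma\ll0$ and $\psi(\sigma)\geq0$ for $\sigma\gg0$, we can choose $\rho$ with $\psi(\rho)\leq0\leq\psi(\rho+1)$. Write $a^\rho=c\setminus y_0$ and $a^{\rho+1}=c\setminus y_1$.

Below, $j$ runs over the integers $j<c_1$ with $\beta_{0j}\neq0$, and $k$ over the integers $k>c_s$ with $\beta_{sk}\neq0$. For real $z\in[c_1,c_s]$ put
\[
\xi_j=\frac{\beta_{0j}C(j)}{z-j},\quad \eta_k=\frac{\beta_{sk}C(k)}{k-z},\quad \xi=\sum_j\xi_j,\quad\eta=\sum_k\eta_k,\quad g(z)=\xi-\eta.
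\]
An integer in $[m_0,M_0]$ is less than $c_1$ exactly when it is at most $\rho$. An integer in $[m_s,M_s]$ exceeds $c_s$ exactly when it exceeds $\rho+s$. Hence the choice of $\rho$ means that
\begin{equation}\label{slack}
g(y_0)\leq\beta_{s,\rho+s}W_\rho(\rho+s)\quad\text{and}\quad -g(y_1)\leq\beta_{0,\rho+1}W_{\rho+1}(\rho+1).
\end{equation}
By continuity there is $z=(1-\theta)y_0+\theta y_1$ with $0\leq\theta\leq1$ for which one of the following holds: $g(z)=0$; or $z=y_0$ and $g(z)>0$; or $z=y_1$ and $g(z)<0$. Fix such a $z$, and let $\mu=\max(\xi,\eta)$, which is positive since $U_\rho\neq0$. Consider the diagram
\[
D=\sum_{j,k}\frac{\xi_j\eta_k}{\mu}(k-j)\bigl((1-\theta)\pi(j,a^\rho,k)+\theta\pi(j,a^{\rho+1},k)\bigr).
\]
Its degree sequences lie between $m$ and $M$. Its entries in positions $(0,j)$ and $(s,k)$ are $\beta_{0j}\eta/\mu$ and $\beta_{sk}\xi/\mu$. By (\ref{exact}), the corresponding combination of the polynomials $\Delta(d)$ is
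\[
\frac\eta\mu\sum_j\beta_{0j}A_j+\frac\xi\mu\sum_k\beta_{sk}B_k.
\]
If $g(z)=0$, this is $U_\rho$.

If $g(z)>0$, then $\beta_{s,\rho+s}\neq0$ by (\ref{slack}). Hence $m_s\leq\rho+s\leq M_s$, and (\ref{sub}) shows that $z=c_s=\rho+s$. So the sequences $(j,c)=(j,a^\rho,\rho+s)$ lie between $m$ and $M$. We add $(1-\eta/\xi)\sum_j\beta_{0j}C(j)\pi(j,c)$ to $D$. The polynomial becomes $U_\rho$, and the entry in position $(0,j)$ becomes $\beta_{0j}$. The only new entry in column $s$ is in degree $\rho+s$, and it equals $g(z)/W_\rho(\rho+s)\leq\beta_{s,\rho+s}$.

If $g(z)<0$, then in the same way $m_0\leq\rho+1\leq M_0$ and $z=c_1=\rho+1$. We add $(1-\xi/\eta)\sum_k\beta_{sk}C(k)\pi(c,k)$. The polynomial becomes $U_\rho$, the entry in position $(s,k)$ becomes $\beta_{sk}$, and the new entry in position $(0,\rho+1)$ is $-g(z)/W_{\rho+1}(\rho+1)\leq\beta_{0,\rho+1}$.

In each case we have found a non-negative real combination of the $\pi(d)$, $m\leq d\leq M$, whose polynomial is $U_\rho$ and whose columns $0$ and $s$ are bounded by those of $N$. These are finitely many linear conditions with rational coefficients, so they have a rational solution as well. By Theorem~\ref{BS}(a), a multiple of it is the Betti diagram of a direct sum $L$ of Cohen--Macaulay modules of codimension $s$. Finally, Theorem~\ref{upper}(a) and Remark~\ref{rem}(b), applied to $L$, give $\nu U_\rho=Q_L\preceq\nu U_\sigma$.
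\end{proof}

\section{Lower bounds}

From now on $N$ is Cohen--Macaulay and generated in degree $0$, and $r=M_s-s$ is its regularity. The polynomial $Q_N$ has constant term $\beta_0$ and highest term $\beta_{s,M_s}t^r$. For $m\leq d\leq M$ let $\tau(d)$ be the coefficient of $t^r$ in $p(d)\Delta(d)$, that is,
\[
\tau(d)=\prod_{l=1}^{s-1}\frac{d_l}{M_s-d_l}\quad\text{if }d_s=M_s,\qquad\tau(d)=0\quad\text{if }d_s<M_s.
\]
The lower bound involves only the sequences
\[
v^j=(m_0,\ldots,m_j,M_{j+1},\ldots,M_s),\qquad j=0,\ldots,s.
\]
Let $\varphi_i$ be the function on $[\tau(m),\tau(M)]$ whose graph is the lower boundary of the convex hull of the $s+1$ points
\[
\Bigl(\tau(v^j),\ \frac{p(v^j)h_i(v^j)}{(s+i)!}\Bigr),\qquad j=0,\ldots,s.
\]

\begin{Theorem}\label{lower}
There are rational numbers $\mu_j\geq0$ such that
\[
Q_N\succeq\sum_{j=0}^s\mu_jp(v^j)\Delta(v^j),\qquad\sum_{j=0}^s\mu_j=\beta_0,\qquad\sum_{j=0}^s\mu_j\tau(v^j)=\beta_{s,M_s}.
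\]
In particular
\[
e_i(N)\geq\beta_0\,\varphi_i(\beta_{s,M_s}/\beta_0)\quad\text{for all }i\geq0.
\]
For each $i$ and each rational value of $\beta_{s,M_s}/\beta_0$ in $[\tau(m),\tau(M)]$, equality holds for some Cohen--Macaulay module with shifts between $m$ and $M$.
\end{Theorem}

\begin{proof}
Call a polynomial {\em inner} if it has non-negative coefficients and involves only powers $t^k$ with $0<k<r$. By Theorem~\ref{BS}, $Q_N$ is a positive rational combination of polynomials $\Delta(d)$ with $m\leq d\leq M$. If $d_s<M_s$, then $p(d)\Delta(d)-p(m)\Delta(m)$ is inner by Proposition~\ref{basic}(b) and (c), and $m=v^s$. If $d_s=M_s$, we apply Lemma~\ref{spread} below. Altogether we obtain
\begin{equation}\label{inner}
Q_N=\sum_{j=0}^s\mu_jp(v^j)\Delta(v^j)+G\quad\text{with $\mu_j\geq0$ and $G$ inner.}
\end{equation}
The coefficients of $t^0$ and $t^r$ give the two equations, and Proposition~\ref{basic}(d) gives the bound for $e_i(N)$. Equality is attained by suitable direct sums of modules with pure resolutions of types $v^j$.
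\end{proof}

\begin{Lemma}\label{spread}
Let $m\leq d\leq M$ and $d_s=M_s$. Then $\Delta(d)$ is the sum of an inner polynomial and a non-negative rational combination of $\Delta(v^0),\ldots,\Delta(v^{s-1})$.
\end{Lemma}

\begin{proof}
Let $i$ be the smallest index with $d_i>m_i$ or $i=s$, and let $j$ be the largest index with $d_j<M_j$ or $j=0$. If $i>j$, then $d=v^{i-1}$. We proceed by induction on $j-i$ and assume that $i\leq j$, so that $1\leq i\leq j\leq s-1$. The numbers $x=m_i$ and $y=M_j$ satisfy $d_{i-1}<x<d_i$ and $d_j<y<d_{j+1}$. Hence
\[
\alpha'=\frac{(x-d_0)(d_s-x)}{(d_i-x)(y-x)}\qquad\text{and}\qquad\alpha''=\frac{(y-d_0)(d_s-y)}{(y-d_j)(y-x)}
\]
are positive. The quadratic polynomial
\[
\alpha'(d_i-X)(y-X)+\alpha''(x-X)(d_j-X)+(d_0-X)(d_s-X)
\]
vanishes at $x$ and $y$, so it equals $(\alpha'+\alpha''+1)(x-X)(y-X)$. Applying (\ref{L}) with $E=d\cup\{x,y\}$, we get
\[
(\alpha'+\alpha''+1)\Delta(d)=\alpha'\Delta(d')+\alpha''\Delta(d'')+\Delta(E\setminus\{d_0,d_s\}).
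\]
Here $d'$ arises from $d$ by lowering $d_i$ to $m_i$, and $d''$ by raising $d_j$ to $M_j$. Both have a smaller value of $j-i$, and the last summand is inner by Proposition~\ref{basic}(b).
\end{proof}

We can now compare our bounds with (\ref{HZ}).

\begin{Corollary}\label{strict}
If the resolution of $N$ is not pure, then for $i=0,\ldots,r$
\[
\beta_0\frac{p(m)h_i(m)}{(s+i)!}<\beta_0\varphi_i\Bigl(\frac{\beta_{s,M_s}}{\beta_0}\Bigr)\leq e_i(N)\leq e_i(U_{r-1})<\beta_0\frac{p(M)h_i(M)}{(s+i)!}.
\]
\end{Corollary}

\begin{proof}
The number $\beta_{s,M_s}/\beta_0$ is an average, with positive weights, of the numbers $\tau(d)\in[\tau(m),\tau(M)]$ for the $d$ in a decomposition of the Betti diagram. One of these $d$ differs from $M$, and then $\tau(d)<\tau(M)$. One of them differs from $m$ and has $d_s=M_s$, and then $\tau(d)>\tau(m)$. Therefore
\[
\beta_0\tau(m)<\beta_{s,M_s}<\beta_0\tau(M).
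\]
For any $\mu_j\geq0$ satisfying the two equations of Theorem~\ref{lower}, Proposition~\ref{basic}(c) gives
\[
\sum_j\mu_jp(v^j)\Delta(v^j)-\beta_0p(m)\Delta(m)\succeq(\beta_{s,M_s}-\beta_0\tau(m))t^r.
\]
This proves the first inequality. For the last one let $\rho=r-1$, and note that $r\geq1$ because $m\neq M$. Then $0<c_1$, $c_s<M_s$ and $M=(0,a^{\rho+1},M_s)$. By (\ref{exact}) and (\ref{sub}) we have $p(M)\Delta(M)=A_0+\tau(M)B_{M_s}$. Hence
\[
\beta_0p(M)\Delta(M)-U_{r-1}=(\beta_0\tau(M)-\beta_{s,M_s})B_{M_s},
\]
and $B_{M_s}\succeq t^r$.
\end{proof}

\begin{Example}
Let $N=K[x,y,z]/I$, where $I$ is generated by the maximal minors of
\[
\begin{pmatrix}x^2&y^2&z^2&0\\0&x^3&y^3&z^3\end{pmatrix}.
\]
The Eagon--Northcott complex has the terms $S$, $S(-5)^6$, $S(-7)^4\oplus S(-8)^4$ and $S(-9)\oplus S(-10)\oplus S(-11)$. Here (\ref{HZ}) gives $52\frac12\leq e_0(N)\leq73\frac13$, and the bound of Remark~\ref{rem}(b) for compressed algebras gives $e_0(N)\leq69$. Theorem~\ref{lower} gives $e_0(N)\geq60\frac12$. For $\rho=5$ we have $c=(5,7,8)$, and (\ref{new}) gives $e_0(N)\leq(280+8+30+72)/6=65$. By Theorem~\ref{upper}(c), (\ref{new}) is in this case an equality for every $i$.
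\end{Example}

\section{Modules with symmetric Betti diagram}

We keep the hypotheses of the previous section, and assume in addition that $\beta_{lj}=\beta_{s-l,w-j}$ for all $l$ and $j$, where $w=M_s=r+s$. This is the case for Gorenstein algebras. For $d$ with $d_0=0$ and $d_s=w$ put $d^*=(w-d_s,\ldots,w-d_0)$. Then $p(d^*)=q(d)$, $m^*=M$, and $(v^j)^*=v^{s-1-j}$ for $j<s$. We set
\[
\Gamma(d)=\frac{\Delta(d)+\Delta(d^*)}{1/p(d)+1/p(d^*)},\qquad
\varepsilon_i(d)=e_i(\Gamma(d))=\frac1{(s+i)!}\cdot\frac{h_i(d)+h_i(d^*)}{1/p(d)+1/p(d^*)},
\]
and define a degree sequence $u$ by
\[
u_l=\begin{cases}\min(M_l,\,l+\lfloor r/2\rfloor)&\text{for }0\leq l\leq s/2,\\
\max(m_l,\,l+\lceil r/2\rceil)&\text{for }s/2<l\leq s.\end{cases}
\]

\begin{Theorem}\label{sym}
If the Betti diagram of $N$ is symmetric, then $Q_N\preceq\beta_0\Gamma(u)$, and
\[
\beta_0\min_{0\leq j<s}\varepsilon_i(v^j)\leq e_i(N)\leq\beta_0\,\varepsilon_i(u)\quad\text{for all }i\geq0.
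\]
Each of these bounds for $e_i/\beta_0$ is attained by a module with self-dual resolution and shifts between $m$ and $M$. If $s$ is odd or $w$ is even, then $u=u^*$, and the upper bound is $\beta_0u_1\cdots u_sh_i(u)/(s+i)!$.
\end{Theorem}

\begin{proof}
The case $r=0$ is trivial, so let $r\geq1$. For $l\leq s/2$ we have
\[
m_l-l\leq M_{s-l}-(s-l)=r-(m_l-l).
\]
Thus $m_l\leq l+\lfloor r/2\rfloor$ for $l\leq s/2$, and dually $M_l\geq l+\lceil r/2\rceil$ for $l\geq s/2$. It follows that $m\leq u\leq M$, and that for $0<l<s$ the number $u_l$ is one of $a_l^{\lfloor r/2\rfloor}$ and $a_l^{\lceil r/2\rceil}$. The same holds for $u^*$, because $w-a^\sigma_{s-l}=a_l^{r-\sigma}$. Moreover $u_l=u_l^*$ for $l\neq s/2$, and $u_{s/2}=\lfloor w/2\rfloor$ if $s$ is even. So $u=u^*$ if $s$ is odd or $w$ is even.

Take $\rho=\lfloor r/2\rfloor$. Then $0<c_1$ and $c_s<w$, and by (\ref{sub}) we may apply (\ref{exact}) to $u$ and to $u^*$. Adding the two equations we get $\Gamma(u)=A_0+B_w$. Since $\beta_{sw}=\beta_0$, Theorem~\ref{upper} gives $Q_N\preceq U_\rho=\beta_0\Gamma(u)$.

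For the lower bound consider the involution $F(t)\mapsto t^rF(1/t)$. It fixes $Q_N$, maps $\Delta(d)$ to $\Delta(d^*)$, and preserves inner polynomials. Average (\ref{inner}) with its image, and note that $v^s=v^{s-1}$. This gives $Q_N=\sum_{j<s}\mu_j'\Gamma(v^j)+G'$ with $\mu_j'\geq0$ and $G'$ inner. Each $\Gamma(v^j)$ has constant term $1$, so $\sum\mu_j'=\beta_0$, and the bound follows.

Finally, let $d$ be $u$ or one of the $v^j$, and let $L$ be a Cohen--Macaulay module with pure resolution of type $d$. Then $L'=L\oplus\Ext_S^s(L,S)(-w)$ has a self-dual resolution, and $Q_{L'}=\beta_0(L')\Gamma(d)$.
\end{proof}

With $P_j=m_1\cdots m_jM_{j+1}\cdots M_s$, the lower bound for the multiplicity is
\[
e_0(N)\geq\frac{\beta_0}{s!}\min_{0\leq j<s}\frac{2P_jP_{s-1-j}}{P_j+P_{s-1-j}}.
\]
Srinivasan \cite{Sr} proved that $e_0\geq P_{\lfloor s/2\rfloor}/s!$ for Gorenstein algebras with quasi-pure resolution. El Khoury, Kummini and Srinivasan \cite{EKS1} showed that this fails in general and asked for a substitute. Their example has $m=(0,2,3,10)$, $M=(0,7,8,10)$ and $e_0=20$. For it our bound is $560/31>18$, while (\ref{HZ}) gives $10$.

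We turn to the upper bounds of these authors. Let $\tilde t_l=\min(M_l,\lfloor w/2\rfloor)$ for $0\leq l\leq s/2$, and $\tilde t_l=\max(m_l,\lceil w/2\rceil)$ for $s/2<l\leq s$. The inequality
\begin{equation}\label{EKS}
e_i(N)\leq\beta_0\frac{\tilde t_1\cdots\tilde t_s}{(s+i)!}h_i(\tilde t)
\end{equation}
is stated for $i=0$ in \cite{EKS1} and for $i=1$ in \cite{EKS2}, and it is conjectured for all $i$ at the end of \cite{EKS2}. We refer to the arXiv versions. There the conjecture is printed with the denominator $(s+1)!$, which for $i\geq1$ is a weaker assertion. Both forms are false.

\begin{Example}
Let $n\geq10$, and let $N$ be a complete intersection.

(a) For forms of degrees $2,3$ we have $\tilde t=(0,2,5)$, $e_0(N)=6$ and $e_1(N)=9$. The right hand sides of (\ref{EKS}) are $5$ and $20/3$. So for $s$ even and $w$ odd, even the cases $i=0,1$ need a correction. Theorem~\ref{sym} gives the exact values $6$ and $9$.

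(b) For forms of degrees $2,2,4$ we have $\tilde t=(0,4,4,8)$. The recursion in the proof of Proposition~\ref{basic}(d) gives $h_6(\tilde t)=-36$, while $e_6(N)=0$. Inequality (\ref{EKS}) can also fail for $i\leq r$. For degrees $1,2,3$ we have $\tilde t=(0,3,3,6)$ and $h_3(\tilde t)=12$, so that it would give $1=e_3(N)\leq9/10$.
\end{Example}

The parity in (a) and the repeated entries in (b) are the only obstructions.

\begin{Corollary}
Suppose that the Betti diagram of $N$ is symmetric, and that $s$ is odd or $w$ is even. If $\tilde t$ is strictly increasing, then {\rm(\ref{EKS})} holds for all $i$. If it is not, then for $i=0,1$ the upper bound of Theorem~\ref{sym} is strictly smaller than that in {\rm(\ref{EKS})}.
\end{Corollary}

\begin{proof}
We have $u=u^*$ and $\tilde t=\tilde t^{\,*}$, and $u_l\leq\tilde t_l\leq w/2$ for $l\leq s/2$. Suppose that $\tilde t$ is strictly increasing. For $l\leq s/2$ we then have $\tilde t_l-l\leq\tilde t_{s-l}-(s-l)=r-(\tilde t_l-l)$, and hence $\tilde t_l\leq u_l$. So $\tilde t=u$, and (\ref{EKS}) is the upper bound of Theorem~\ref{sym}.

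Otherwise $\tilde t\neq u$. Pairing the entries in positions $l$ and $s-l$, we get $u_1\cdots u_s<\tilde t_1\cdots\tilde t_s$ and $h_1(u)=h_1(\tilde t)=(s+1)r/2$. The last number is positive, since $r=0$ would give $\tilde t=(0,1,\ldots,s)$.
\end{proof}

\end{document}
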